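\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}

\title{On the Equality of KS Entropy and Permutation Entropy\\
without Monotonicity or Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Permutation entropy agrees with Kolmogorov-Sinai entropy for piecewise
monotone interval maps, but not for all systems. We show that it equals the
entropy of the observed process whenever the rank of each observation can be read
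off, with exponential precision, from the itinerary with respect to a partition of
finite entropy. No ergodicity, mixing, smoothness or monotonicity is assumed.
The result applies to every invariant measure of a uniformly hyperbolic or
expanding system in any dimension, and to all H\"older observables whose
distribution has a density in $L\log\log L$. Both the exponential rate and the
class $L\log\log L$ are optimal.
\end{abstract}

\section{Introduction}

\subsection{State of the art}
Permutation entropy goes back to Bandt and Pompe \cite{BP}. Bandt, Keller and Pompe
\cite{BKP} proved that it equals the Kolmogorov-Sinai entropy (KS entropy) for
piecewise monotone interval maps. Gutjahr and Keller \cite{GK19} extended this to
countably many monotone pieces forming a partition of finite entropy. Equality
also holds for stationary processes with finitely many values \cite{AKK,HN}.

For general systems and observables, Keller, Unakafov and Unakafova
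\cite[Corollary 3]{KUU} reduced the equality to the vanishing of a certain
difference of entropies of ordinal partitions. Their criterion leaves open for
which systems this difference vanishes; see also the survey \cite{GK20}. That it
need not vanish was shown recently by Maga and Szepessy \cite{MS}, who found
interval maps with zero KS entropy and infinite permutation entropy.

The positive results known to us concern finite alphabets or depend on
monotonicity of the map. Here we verify the criterion of \cite{KUU}, in its
original measure-theoretic setting, under a condition of a different kind, and we
show that this condition cannot be relaxed in either of its two parameters.

Some ingredients have predecessors. Counting the ordinal patterns compatible with
an itinerary is the approach of \cite{BKP,GK19}. Approximation by functions of
finite windows is classical in limit theory \cite{Bil}. Early returns were related
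to entropy in \cite{OW}, and for observables they were studied under rapid mixing
in \cite{RS}. Telescoping mutual information over scales is familiar, for
instance, from the entropy decrement argument \cite{Tao}. The main new step is a
matching of two quantities. The cost of sorting nearly equal observations is
bounded by the number of dyadic time scales on which they recur, and the expected
number of such scales is bounded by a telescoping series of entropies.

\subsection{Preliminaries}
Let $(\Omega,\mathbb B(\Omega),\mu,T)$ be a measure-preserving dynamical system
with $\mu(\Omega)=1$. Partitions are measurable and at most countable. We write
$H$ for Shannon entropy (with natural logarithms), $h_\mu(T,\cA)$ for the entropy
rate of a partition $\cA$, and $h_\mu(T)$ for the KS entropy \cite{Wal}. The
binary entropy function is $\eta(p)=-p\ln p-(1-p)\ln(1-p)$.

For $H(\cA)<\infty$ put
\[
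 \cA_n=\bigvee_{i=0}^{n-1}T^{-i}\cA,\qquad I(m)=2H(\cA_m)-H(\cA_{2m}).
\]
Thus $I(m)$ is the mutual information of two adjacent words of length $m$. The
\emph{window} $\cA^{(m)}$ is $\bigvee_{|i|\le m}T^{-i}\cA$ if $T$ is invertible,
and $\cA_{m+1}$ otherwise.

\subsection{Kolmogorov-Sinai entropy and permutation entropy}
An \emph{observable} is a real random variable $X$ on $\Omega$. The ordinal
partition $\cP^X(d)$ records the order of
$X(\omega),X(T\omega),\dots,X(T^d\omega)$, where of two equal values the earlier
one counts as larger. For a vector $\bX=(X_1,\dots,X_N)$ of observables let
$\cP^\bX(d)=\cP^{X_1}(d)\vee\dots\vee\cP^{X_N}(d)$. The \emph{permutation
entropy} is
\[
 h_\mu^\bX(T)=\varlimsup_{d\to\infty}\frac{H(\cP^\bX(d))}{d}.
\]

Let $h_\mu(T,\bX)$ be the KS entropy of the observed process, that is, of the
factor generated by all $\bX\circ T^i$. It equals $h_\mu(T)$ if these variables
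generate $\mathbb B(\Omega)$ modulo null sets. This is so, for example, if
$\Omega$ is a Borel subset of a Polish space and $\bX$ is injective. The question
is when $h_\mu^\bX(T)=h_\mu(T,\bX)$.

Section \ref{framework} states the main result, Theorem \ref{main}.
Section \ref{hyp} applies it to hyperbolic and expanding systems and shows that
it is sharp. The proof is in Section \ref{proof}.

\section{General framework}\label{framework}
Ordinal patterns do not change under strictly increasing transformations of the
observable, so we formulate the hypothesis in terms of ranks. If $X$ has
distribution $\nu$, its \emph{rank} is
\[
 U=\Phi(X),\qquad \Phi(x)=\nu((-\infty,x))+\tfrac12\,\nu(\{x\}).
\]

\begin{definition}
A \emph{rate} is a non-decreasing function $t:\mathbb N\to(0,\infty)$ such that
$t(m)/m$ is non-increasing. The observable $X$ is \emph{resolved by $\cA$ at
rate $t$ with onset $\tau:\Omega\to\mathbb N$} if there are functions $V_m$,
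constant on the atoms of $\cA^{(m)}$, such that almost surely
\[
 |U(\omega)-V_m(\omega)|\le 2^{-t(m)}\quad\text{for all }m\ge\tau(\omega).
\]
\end{definition}

\begin{theorem}\label{main}
Let $H(\cA)<\infty$, and let each of $X_1,\dots,X_N$ be resolved by $\cA$ at rate
$t$ with an onset satisfying $\int\ln\tau\,d\mu<\infty$. Suppose that $t(m)=cm$
for some $c>0$, or more generally that
\begin{equation}\label{sum}
 \sum_{k\ge0}\frac{1+I(2^k)}{t(2^k)}<\infty .
\end{equation}
Then
\begin{equation}\label{eq}
 \lim_{d\to\infty}\frac{H(\cP^\bX(d))}{d}
 =\lim_{d\to\infty}h_\mu(T,\cP^\bX(d))=h_\mu(T,\bX).
\end{equation}
In particular, $h_\mu^\bX(T)=h_\mu(T)$ if the observations generate
$\mathbb B(\Omega)$ modulo null sets.
\end{theorem}

For $t(m)=cm$, condition \eqref{sum} holds for every system, because
\[
 \sum_{k\ge0}\frac{I(2^k)}{2^k}
 =2\sum_{k\ge0}\left(\frac{H(\cA_{2^k})}{2^k}
   -\frac{H(\cA_{2^{k+1}})}{2^{k+1}}\right)
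 =2\bigl(H(\cA)-h_\mu(T,\cA)\bigr).
\]
This is the reason why no mixing is needed. The following special case is stated
in terms of order alone.

\begin{corollary}\label{ordinal}
Let $H(\cA)<\infty$ and $C,c>0$. Suppose that for each component $X$ of $\bX$ and
each $m$, the sign of $X(\omega)-X(\omega')$ can be predicted from the atoms of
$\cA^{(m)}$ containing $\omega$ and $\omega'$, with
$\mu\otimes\mu$-probability of error at most $Ce^{-cm}$. Then \eqref{eq} holds.
\end{corollary}
\begin{proof}
We have $U(\omega)=\frac12+\frac12\int\operatorname{sgn}(X(\omega)-X(\omega'))
\,d\mu(\omega')$. Replacing the sign by its prediction defines $V_m$ with
$\int|U-V_m|\,d\mu\le Ce^{-cm}$. By Markov's inequality and a union bound, $X$ is
resolved at rate $cm/2$ with an onset having an exponential tail.
\end{proof}

\begin{rem}
If $I$ is bounded, as for a finite Markov chain, the much slower rate
$t(m)=(2+\ln m)^2$ satisfies \eqref{sum}. Theorem \ref{main} contains the
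finite-alphabet case, with $\cA$ the partition into level sets and $V_m=U$. It is
a sufficient condition and does not contain the results of \cite{BKP,GK19}, where
monotonicity takes the place of approximation.
\end{rem}

The proof starts from an exact formula for the gap between the two entropies.

\begin{proposition}\label{gap}
For every system and every $\bX$,
\begin{gather}
 h_\mu(T,\bX)=\lim_{d\to\infty}h_\mu(T,\cP^\bX(d))
 \le\varliminf_{d\to\infty}\frac{H(\cP^\bX(d))}{d},\label{lower}\\
 h_\mu^\bX(T)=h_\mu(T,\bX)+\inf_{H(\cB)<\infty}\
 \varlimsup_{n\to\infty}\frac{H(\cP^\bX(n-1)\mid\cB_n)}{n}.\label{formula}
\end{gather}
\end{proposition}

The relations \eqref{lower} are essentially known \cite{KS,KUU,AKM,GK20}; we
include a short proof that needs no ergodicity. The criterion of \cite{KUU}
corresponds to the choice $\cB=\cP^\bX(d)$, $d\to\infty$, in \eqref{formula}. The
formula says that any other partitions of finite entropy may be used instead,
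even ones carrying information that $\bX$ does not see.

\section{Hyperbolic systems and limits of the equality}\label{hyp}

\subsection{H\"older observables}
Call a distribution on $\mathbb R$ \emph{admissible} if its distribution function
is H\"older continuous, or if it has a density $\rho$ in $L\log\log L$, that is,
\begin{equation}\label{orlicz}
 \int\rho(x)\ln\ln(e+\rho(x))\,dx<\infty .
\end{equation}

\begin{corollary}\label{holder}
Let $\Omega$ be a metric space, $H(\cA)<\infty$ and $c>0$. Suppose that the atom
of $\cA^{(m)}$ containing $\omega$ has diameter at most $e^{-cm}$ for all
$m\ge\tau_0(\omega)\ge1$, where $\int\ln\tau_0\,d\mu<\infty$. Then \eqref{eq}
holds for all H\"older observables $X_1,\dots,X_N$ with admissible distributions.
\end{corollary}
\begin{proof}
Let $X$ be a component with distribution $\nu$. On each atom of $\cA^{(m)}$ let
$V_m$ be the value of $U$ at some point of that atom. There are $\gamma>0$ and
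$m_0$ such that, with $r_m=2^{-\gamma m}$,
\[
 |U-V_m|\le\nu([X-r_m,X+r_m])\quad\text{for }m\ge\max(\tau_0,m_0).
\]
If the distribution function is H\"older, Theorem \ref{main} applies at once.

Now assume \eqref{orlicz}. By Fubini's theorem and Markov's inequality, the set
$E_m=\{x:\nu([x-r_m,x+r_m])>r_m^{1/2}\}$ has Lebesgue measure at most
$2r_m^{1/2}$. Splitting according to the size of $\rho$ gives
\[
 \nu\Bigl(\bigcup_{j\ge m}E_j\Bigr)\le C\,r_m^{1/4}+\nu(\rho>r_m^{-1/4}).
\]
By \eqref{orlicz}, the right-hand side is summable along $m=2^k$. So if $\tau_1$
is the least $m$ with $X\notin\bigcup_{j\ge m}E_j$, then $\ln\tau_1$ is
integrable. Hence $X$ is resolved at rate $\gamma m/2$ with onset
$\max(\tau_0,\tau_1,m_0)$.
\end{proof}

The hypothesis on diameters holds with constant $\tau_0$, and for \emph{every}
invariant probability measure, in the following cases:
\begin{enumerate}
\item[(a)] subshifts over a finite alphabet, with the usual metric;
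\item[(b)] compact hyperbolic sets of $C^1$ diffeomorphisms and expanding maps of
closed manifolds, with $\cA$ any finite partition of small diameter (orbits that
stay close for $|i|\le m$, respectively $0\le i\le m$, start exponentially close;
see \cite[Section 6.4]{KH});
\item[(c)] maps of a bounded Borel set $\Omega\subset\mathbb R^N$ with
$|Tx-Ty|\ge\sigma|x-y|$ on each piece of a finite partition $\cA$, where
$\sigma>1$.
\end{enumerate}

In case (c), let $\bX$ consist of the coordinates and let $\mu$ have a bounded
density. Then $h_\mu^\bX(T)=h_\mu(T)$, a multidimensional counterpart of
\cite{BKP}.

For a volume-preserving Anosov diffeomorphism, \eqref{eq} holds for all
$C^\infty$ observables having at each point a non-zero derivative of some order
$k\ge1$. Indeed, some $k$-th directional derivative is then locally bounded away
from zero. On each segment in that direction the set $\{|X-x|\le r\}$ has length
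$O(r^{1/k})$ by the sublevel set lemma \cite{CCW}, so the distribution function
is H\"older. This covers every Morse function and, on a connected analytic
manifold, every non-constant analytic function.

\subsection{Sharpness}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] Let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing with
$\varliminf_{s\to\infty}\psi(s)/\ln s=0$. On the uniform Bernoulli shift with
eight symbols there is a Lipschitz observable with infinite permutation entropy
which is resolved by the time-zero partition at rate $t(m)=m$, and whose onset
$\tau$ and density $\rho$ satisfy
\[
 \int\psi(\tau)\,d\mu=\int_{\{\rho>0\}}\rho\,\psi(\log_2\rho)\,dx<\infty .
\]
\item[(ii)] Let $t$ be a rate with $t(m)/m\to0$. There is an ergodic system of
finite KS entropy with an observable of infinite permutation entropy which is
resolved by a partition of finite entropy at rate $t$ with constant onset.
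\end{enumerate}
\end{theorem}

Thus a rate guarantees \eqref{eq} for all systems if and only if
$\lim t(m)/m>0$. Moreover, neither $\ln\tau$ in Theorem \ref{main} nor $\ln\ln$
in \eqref{orlicz} can be replaced by a non-decreasing function of smaller order.
As in \cite{MS}, the examples place very random patterns on sets of small
measure.

\begin{proof}
We begin with the part common to both examples. Let $(\xi_i)$ and $(\zeta_i)$ be
independent sequences of independent fair bits. Let $(\kappa_i)$ be a stationary
process, measurable with respect to a $\sigma$-algebra $\cG$ independent of
$(\xi,\zeta)$, with $\mu(\kappa_0=k)=2^{-k}$ for $k\ge1$. Given integers
$L_k\ge0$ and $n_k\ge1$, define $X$ on $\{\kappa_0=k\}$ by the binary expansion
\[
 X=0.\underbrace{1\dots1}_{k-1}0\ y\ w\ \zeta_0\zeta_1\zeta_2\dots,\qquad
 w=\xi_0\,\xi_{n_k}\dots\xi_{(L_k-1)n_k}.
\]
The word $y$ will be chosen so that all digits after the first $k$ are
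conditionally independent and fair. Then $X$ is uniform on $[0,1]$ and $U=X$.

Suppose that $\cG$ determines a family of disjoint sets
$S\subset\{0,\dots,n_k-1\}$, on each of which $\kappa_i=k$ and $y\circ T^i$ is
constant. Given $\cG$, the words $w\circ T^i$ at these times are independent and
uniform. Within each $S$ they are almost surely non-decreasing in
$X\circ T^i$. So the ordinal pattern leaves at most
$\binom{|S|+2^{L_k}-1}{|S|}\le2^{|S|+2^{L_k}}$ possibilities for them. Therefore
\begin{equation}\label{low}
 H(\cP^X(n_k-1))\ge\ln2\int\sum_S\bigl(|S|(L_k-1)-2^{L_k}\bigr)\,d\mu .
\end{equation}

(i) Let $(\theta_i)$ be a third sequence of fair bits, generating $\cG$, and let
$T$ shift $(\theta,\xi,\zeta)$. Let $\kappa_i$ be the least $k\ge1$ with
$\theta_{i+k-1}=0$, and put $X=1$ if $\kappa_0$ is undefined. Take $y$ empty and
$n_k=2^{L_k}$.

Since $\varliminf_{L\to\infty}\psi(2^{3L})/L=0$, we can choose
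$k_1<k_2<\dots$ and $L_{k_j}$ such that
\[
 \psi(2^{3L_{k_j}})\le L_{k_j}/j^3,\qquad j\le2^{-k_j}L_{k_j}<2j .
\]
Put $L_k=0$ for all other $k$, and put $\tau=\tau_k:=2^{3L_k}$ on
$\{\kappa_0=k\}$. For $m\ge\tau$, the symbols at times $0,\dots,m$ determine the
first $m$ digits of $X$. So $X$ is resolved at rate $m$ with onset $\tau$, and
$\int\psi(\tau)\,d\mu\le\psi(1)+\sum_j2/j^2$. For $k=k_j$, inequality
\eqref{low} with the single set $S=\{0\le i<n_k:\kappa_i=k\}$ gives
$H(\cP^X(n_k-1))\ge n_k(j-2)\ln2$. Hence $h_\mu^X(T)=\infty$.

Let $\phi$ be continuous on $[0,1]$ and affine with slope $2^{-\tau_k}$ on each
interval $[1-2^{1-k},1-2^{-k}]$. Then $\phi(X)$ has the same rank and the same
patterns as $X$, and its density satisfies $\log_2\rho(\phi(X))=\tau$. If two
sequences agree at times $0,\dots,m$, their values of $\phi(X)$ differ by at most
$2^{-m}$. Indeed, either they share the first $m$ digits of $X$, or they have the
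same $\kappa_0=k$ with $\tau_k>m$. So $\phi(X)$ is Lipschitz for the metric
$2^{-\min\{|i|:\,\omega_i\ne\omega_i'\}}$, and it is the required observable.

(ii) Put $L_k=4^k$. Choose $p_k$ such that $t(m)\le m/(L_k2^{L_k})$ for
$m\ge p_k$, and put $n_k=2^{L_k}p_k$. A \emph{block of type $k$} consists of
$4n_k$ consecutive times at which $\kappa_i=k$ and at which bits $z_i$ repeat
periodically a uniformly random word of length $p_k$. Concatenate independent
blocks, choosing type $k$ with probability proportional to $2^{-k}/n_k$.

The stationary version of this process is a tower over a Bernoulli shift, hence
ergodic. Time $0$ lies in a block of type $k$ with probability $2^{-k}$, at a
uniformly distributed position. Let $\cG$ be generated by the blocks. Our system
is the shift of the ergodic process $(\kappa,z,\xi,\zeta)$. Its time-zero
partition $\cA$ is generating and has finite entropy.

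On $\{\kappa_0=k\}$ let $y=y_0\dots y_{p_k-1}$, where $y_j=z_j$ if
$\kappa_0=\dots=\kappa_j$ and $y_j=\xi_j$ otherwise. Given the types and positions
of the blocks, these bits are independent, fair, and independent of $w$ and
$\zeta$. The symbols at times $0,\dots,m$ determine at least $m$ digits of $X$ if
$m<p_k$ or $m\ge L_kn_k$. In the remaining range they determine at least
$p_k\ge m/(L_k2^{L_k})\ge t(m)$ digits. Since $t(m)\le m$ for large $m$, the
observable is resolved at rate $t$ with constant onset.

With probability $2^{-k-1}$, time $0$ lies in the first half of a block of type
$k$. On this event, use in \eqref{low} the $p_k$ residue classes modulo $p_k$ in
$\{0,\dots,n_k-1\}$, each of size $2^{L_k}$. This gives
$H(\cP^X(n_k-1))\ge n_k2^{-k-1}(4^k-2)\ln2$, so $h_\mu^X(T)=\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
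Write $\cP(d)=\cP^\bX(d)$ and $h=\lim_dh_\mu(T,\cP(d))$. The limit exists since
the partitions increase. For partitions $\cB,\cC$ of finite entropy we have
$H(\cB_{kn}\mid\cC_{kn})\le kH(\cB_n\mid\cC)$. Dividing by $kn$, letting
$k\to\infty$ and taking $\cC=\cP(n-1)$, we obtain
\begin{equation}\label{basic}
 h_\mu(T,\cB)\le h+\tfrac1nH(\cB_n\mid\cP(n-1)).
\end{equation}

Suppose first that $\cB$ arises by cutting the range of each component into $q$
intervals. The pattern and the numbers of values in the intervals determine the
atom of $\cB_n$, so $H(\cB_n\mid\cP(n-1))\le Nq\ln(n+1)$. Hence
$h_\mu(T,\cB)\le h$. The supremum over such $\cB$ is $h_\mu(T,\bX)$. Since each
$\cP(d)$ is measurable with respect to the observed process, it follows that
$h=h_\mu(T,\bX)$.

For any $\cB$ of finite entropy, \eqref{basic} gives
\begin{align*}
 H(\cP(n-1))&=H(\cP(n-1)\mid\cB_n)+H(\cB_n)-H(\cB_n\mid\cP(n-1))\\
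 &\le H(\cP(n-1)\mid\cB_n)+nh+o(n).
\end{align*}
This is the inequality `$\le$' in \eqref{formula}. Finally, $\cP(n+d-1)$ refines
both $\cP(n-1)$ and $\cP(d)_n$, so
\[
 0\le H(\cP(n-1)\mid\cP(d)_n)\le H(\cP(n+d-1))-H(\cP(d)_n).
\]
Divide by $n$, let $n\to\infty$ and then $d\to\infty$. This yields the inequality
in \eqref{lower} and the inequality `$\ge$' in \eqref{formula}.
\end{proof}

It remains to show that, under the hypotheses of Theorem \ref{main}, the infimum
in \eqref{formula} is zero. We may assume that $T$ is invertible. Indeed, after
taking the smallest possible onsets, everything depends only on the law of the
process of $\cA$-symbols and $\bX$-values, and this process has a two-sided
stationary extension.

Fix a component $X$, with distribution $\nu$, and put
$s_k=\lfloor t(2^k)/2\rfloor$. The sequence $1/t(2^k)$ is monotone and summable by
\eqref{sum}, so
\begin{equation}\label{fast}
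 s_k/k\to\infty .
\end{equation}
The \emph{quantiles of level $k$} are the points
$\inf\{x:\nu((-\infty,x])\ge j2^{-s_k}\}$ with $0<j<2^{s_k}$. They cut
$\mathbb R$ into \emph{cells}: the singletons formed by the quantiles, and the
complementary open intervals. An open cell of level $k$ has measure at most
$2^{-s_k}$ and lies in an open cell of each lower level. Let $C_k(\omega)$ be the
cell of level $k$ containing $X(\omega)$.

\begin{lemma}\label{predict}
There are cell-valued functions $\widehat C_k$, constant on the atoms of
$\cA^{(2^k)}$, and an integrable $\lambda:\Omega\to\mathbb N_0$ such that almost
surely $\widehat C_k=C_k$ for all $k\ge\lambda$.
\end{lemma}
\begin{proof}
Put $r=2^{-t(2^k)}\le2^{-2s_k}$ and $V=V_{2^k}$. If $|V-\Phi(q)|\le r$ for some
quantile $q$ of level $k$, let $\widehat C_k=\{q\}$ for the least such $q$.
Otherwise let $\widehat C_k$ be the open cell that lies to the right of exactly
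those quantiles $q$ with $\Phi(q)<V$. If $2^k\ge\tau$, this prediction is correct
unless some quantile $q\ne X$ satisfies $|\Phi(X)-\Phi(q)|\le2r$.

For $x>q$ we have $\Phi(x)-\Phi(q)\ge\frac12\nu((q,x])$, and symmetrically for
$x<q$. So the exceptional event has probability at most $8r$ for each quantile,
and at most $8\cdot2^{-s_k}$ in total. Let $\lambda$ be the least level from which
on all predictions are correct. Then
\[
 \mu(\lambda>l)\le\mu(\tau>2^l)+8\sum_{k\ge l}2^{-s_k}.
\]
This is summable in $l$, by the integrability of $\ln\tau$ and \eqref{fast}.
\end{proof}

For $b\ge2$ let $R_{k,b}$ be the set of $\omega$ such that $C_k(\omega)$ is open
and
\[
 C_k(\omega)=\widehat C_k(\omega)=\widehat C_k(T^j\omega)
 \quad\text{for some $j$ with }2^{k+b}\le|j|<2^{k+b+1}.
\]

\begin{lemma}\label{returns}
For each $b\ge2$ we have $\sum_k\mu(R_{k,b})<\infty$.
\end{lemma}
\begin{proof}
Call an open cell $J$ of level $k$ \emph{heavy} if
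$\mu(\widehat C_k=J)>2^{-s_k/2}$. There are at most $2^{s_k/2}$ heavy cells. So
$C_k$ is heavy with probability at most $2^{-s_k/2}$, which is summable.

Put $M=2^{k+b+1}$. Let $E$ be the event that $\widehat C_k$ is open, not heavy,
and equal to $\widehat C_k\circ T^j$ for some $j$ with $M/2\le j<M$. The cell
$\widehat C_k$ is a function of the $\cA$-word on the $M$ times ending at $2^k$.
The cells $\widehat C_k\circ T^j$ are functions of the word on the following $M$
times. Under the product of the laws of these two words, $E$ has probability
$q\le M2^{-s_k/2}$.

The relative entropy of their joint law with respect to this product is $I(M)$.
It does not increase on passing to the partition $\{E,E^c\}$, so
\[
 I(M)\ge\mu(E)\ln(1/q)-\ln2 .
\]
(If $q=0$, then $\mu(E)=0$.) By \eqref{fast}, for large $k$ we have
$\ln(1/q)\ge t(2^k)/8\ge t(M)/2^{b+4}$. Hence
$\mu(E)\le2^{b+4}(1+I(M))/t(M)$, which is summable in $k$ by \eqref{sum}. Negative
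$j$ are treated symmetrically.
\end{proof}

By the last two lemmas, the function
\[
 W=\lambda+\sum_{k\ge0}\mathbf 1_{R_{k,2}}
\]
is integrable. It will bound the cost of sorting, by way of the next lemma. For a
finite set $S\subset\mathbb Z$, say that the scale $k$ is \emph{occupied} at
$i\in S$ if $2^k\le|i-j|<2^{k+1}$ for some $j\in S$.

\begin{lemma}\label{count}
Let $p,g\in\mathbb N_0$. If at every $i\in S$ at most $g$ scales $k\ge p$ are
occupied, then $|S|\le2^{p+1}4^g$.
\end{lemma}
\begin{proof}
We use induction on $g$. If $S$ has diameter $\Delta<2^{p+1}$, the claim is clear,
and this covers $g=0$. Otherwise choose $k\ge p$ with
$2^{k+1}\le\Delta<2^{k+2}$. Every point of $S$ is at distance at least $2^k$ from
$\min S$ or from $\max S$, so it has an occupied scale $\ge k$. Cover $S$ by four
intervals of $2^k$ integers each. Within one such piece only scales below $k$ are
occupied, so each piece satisfies the hypothesis with $g-1$.
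\end{proof}

We can now bound the conditional entropy of the pattern. Fix integers $a\ge2$ and
$K\ge0$. For large $n$ define $l\ge K$ by $2^{l+a}\le n<2^{l+a+1}$, and put
\begin{gather*}
 \cB=\cA\vee\cP^\bX(2^{K+2}),\qquad
 \cG=\cB_n\vee\bigvee_{i=-2^l}^{n-1+2^l}T^{-i}\cA,\\
 B=\{\lambda>K\}\cup\bigcup_{k\ge K}R_{k,2}\cup\bigcup_{b=2}^aR_{l,b}.
\end{gather*}
By Lemmas \ref{predict} and \ref{returns},
\begin{equation}\label{small}
 \lim_{K\to\infty}\ \varlimsup_{n\to\infty}\mu(B)=0,
\end{equation}
so we may assume $\mu(B)\le1/2$.

Call a time $i\in\{0,\dots,n-1\}$ \emph{lost} if $\lambda(T^i\omega)>l$,
\emph{bad} if it is not lost and $T^i\omega\in B$, and \emph{good} otherwise. The
\emph{position} of $i$ is the place of $X(T^i\omega)$ in the sorted list of all
$n$ values. For a time that is not lost, $\cG$ determines its cell of level $l$.
Two such times are therefore already ordered by $\cG$, unless they share an open
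cell. Given $\cG$, we reveal the atom of $\cP^X(n-1)$ in the following steps.

\medskip\noindent\emph{Step 1: the lost times and their positions.}
With $\delta=\mu(\lambda>l)$, these have entropy at most
$n(\eta(\delta)+\delta\ln n)$. This is $o(n)$, since $\ln n\le l+a+1$ and
$l\,\mu(\lambda>l)\to0$ by the integrability of $\lambda$.

\medskip\noindent\emph{Step 2: the set of bad times and the set of their
positions.} Each is a random subset of an $n$-element set, of expected size at
most $n\mu(B)$. By subadditivity of entropy and concavity of $\eta$, together
they have entropy at most $2n\,\eta(\mu(B))$.

\medskip\noindent\emph{Step 3: the order among the bad times.}
Group the bad times lying in open cells of level $l$ according to their cell.
These groups $S$ are known at this stage, and at most $\prod_S|S|!$ orders remain.

Fix a group $S$ and $u\in\mathbb N_0$, and let
$S_u=\{i\in S:W(T^i\omega)\le u\}$. Suppose that $i,j\in S_u$ and
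$2^{k+2}\le|i-j|<2^{k+3}$ with $u\le k\le l$. The two times share an open cell of
level $k$, and both predictions at this level are correct because
$\lambda\le W\le u\le k$. Thus $T^i\omega\in R_{k,2}$. For given $i$, this happens
for at most $u$ values of $k$. As $n<2^{l+a+1}$, at most $a-2$ scales above $l+2$
can be occupied. Lemma \ref{count}, with $p=u+2$ and $g=u+a-2$, gives
\[
 |S_u|\le2^{u+3}4^{u+a-2}\le8^{u+a}.
\]
List $S$ in order of increasing $W$. If $i$ is its $v$-th element, the last
inequality says that $v\le8^{W(T^i\omega)+a}$. Hence
\[
 \ln|S|!\le3\sum_{i\in S}\bigl(W(T^i\omega)+a\bigr).
\]
By invariance of $\mu$, this step has conditional entropy at most
$3n\int_B(W+a)\,d\mu$.

\medskip\noindent\emph{Step 4: the order among the good times.}
This requires no further information. Let $i<j$ be good times sharing an open cell
of level $l$. At both times the predictions of all levels $k\ge K$ are correct.
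If $j-i\ge2^{K+2}$, then $T^i\omega$ would lie in $R_{k,2}$ for some
$K\le k\le l$, or in $R_{l,b}$ for some $2\le b\le a$. This is impossible for a
good time. So $j-i<2^{K+2}$, and the order of the two values is recorded by
$T^{-i}\cP^\bX(2^{K+2})$, hence by $\cG$.

\medskip
The good times fill the positions left over by the lost and the bad ones, so the
pattern is now determined. Altogether,
\[
 \frac{H(\cP^X(n-1)\mid\cG)}{n}
 \le o(1)+2\,\eta(\mu(B))+3\int_B(W+a)\,d\mu .
\]
The integrable function $W$ depends on neither $K$ nor $n$. By \eqref{small}, for
fixed $a$ we can therefore choose $K$ so that the upper limit of the right-hand
side is at most $2^{-a}$, for each of the $N$ components. The partition $\cG$ is
the same for all components, and
$H(\cG\mid\cB_n)\le2^{l+1}H(\cA)\le2^{1-a}nH(\cA)$. Consequently
\[
 \varlimsup_{n\to\infty}\frac{H(\cP^\bX(n-1)\mid\cB_n)}{n}
 \le2^{-a}\bigl(N+2H(\cA)\bigr).
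\]
Since $a$ is arbitrary, the infimum in \eqref{formula} is zero. Together with
\eqref{lower}, this proves Theorem \ref{main}. \qed

\end{document}
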